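\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
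\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\poly}{poly}

\title{Symbolic determinant identity testing\\ for matrix Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanyos, Mittal and Qiao (\emph{ITCS} 2022) solved symbolic determinant identity testing (SDIT) in deterministic polynomial time for matrix Lie algebras over $\C$, and asked for an algorithm in positive characteristic. Their reduction to a Cartan subalgebra is false there.

We give a deterministic algorithm for every Lie algebra of $n\times n$ matrices over a finite field $\F_q$ of characteristic $p\geq5$. It runs in time $n^{O(1+(\log_p n)^2)}\poly(\log q)$. This is quasi-polynomial for all such $p$, and polynomial when $p\geq n^{\varepsilon}$ for a fixed $\varepsilon>0$. The analysis rests on the finiteness of the set of singular irreducible modules, and on the classification of simple modular Lie algebras. We also extend the characterization of matrix Lie algebras with shrunk subspaces from $\C$ to all fields.
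\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

\paragraph{Matrix spaces and SDIT.}
A \emph{matrix space} over a field $\F$ is a subspace $\cB\leq\M(n,\F)$, given by a basis $B_1,\dots,B_m$. We call it \emph{singular} if $\det(x_1B_1+\dots+x_mB_m)$ is the zero polynomial. When $|\F|>n$, this says that $\cB$ contains no invertible matrix. \emph{Symbolic determinant identity testing} (SDIT) is the problem of deciding whether $\cB$ is singular. It has an efficient randomized algorithm, and derandomizing it would yield circuit lower bounds \cite{KI04}.

\paragraph{Shrunk subspaces.}
For $U\leq\F^n$, let $\cB(U)$ be the span of all $Bu$ with $B\in\cB$ and $u\in U$. If $\dim\cB(U)<\dim U$, then $U$ is a \emph{shrunk subspace}, and it certifies singularity. The existence of one is decidable in deterministic polynomial time \cite{GGOW20,IQS18}. The remaining difficulty in SDIT therefore comes from spaces without shrunk subspaces.

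\paragraph{Matrix Lie algebras.}
A matrix space closed under $[A,B]=AB-BA$ is a \emph{matrix Lie algebra}. Ivanyos, Mittal and Qiao \cite{IMQ22} proved two results about these spaces over $\C$. The non-trivial irreducible ones have no shrunk subspaces, which Derksen and Makam also found, as reported in \cite{IMQ22}. Nevertheless, SDIT for all of them is in deterministic polynomial time. The algorithm computes a Cartan subalgebra by the method of de Graaf, Ivanyos and R\'onyai \cite{GIR96}, and tests that subalgebra. Its correctness comes from the conjugacy of Cartan subalgebras.

\paragraph{Motivations of our investigation.}
The second open question in \cite{IMQ22} asks for an algorithm of a different nature that works in positive characteristic. There, Cartan subalgebras need not be conjugate or even of equal dimension \cite[Section 2.1]{PS06}, and testing one of them can give the wrong answer.

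\begin{example}\label{ex:fail}
In characteristic $p$, take a basis $(v_i)_{i\in\F_p}$ of $\F^p$, and put $tv_i=iv_i$ and $sv_i=v_{i+1}$. Then $[t,s]=s$. The Lie algebra $\langle t,s\rangle$ has the singular Cartan subalgebra $\langle t\rangle$, yet $s$ is invertible.
\end{example}

The algorithm of \cite{GIR96} does run over finite fields, and there are randomized algorithms for split tori in Lie algebras of reductive groups \cite{CM09}. To our knowledge, no deterministic subexponential-time algorithm was known for SDIT of matrix Lie algebras in any fixed positive characteristic.

\subsection{Our results}

\paragraph{The main result.}

\begin{theorem}\label{thm:main}
Let $\cB\leq\M(n,\F_q)$ be a matrix Lie algebra, where $\F_q$ has characteristic $p\geq5$. Then SDIT for $\cB$ can be solved deterministically in time
\[
n^{O(1+(\log_p n)^2)}\cdot\poly(\log q),
\]
where the implied constants are absolute. If $\cB$ is non-singular and $q>n$, an invertible matrix in $\cB$ can be found within the same bound.
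\end{theorem}

We do not assume that $\cB$ is semisimple, closed under $p$th powers, or the Lie algebra of an algebraic group. Theorem~\ref{thm:main} answers the question of \cite{IMQ22} with a polynomial bound for $p\geq\max(5,n^\varepsilon)$, and a quasi-polynomial bound for the other $p\geq5$. We do not obtain polynomial time for fixed $p$. In characteristics $2$ and $3$ we obtain only partial results (Remark~\ref{rem:small}).

The range $p>n$ has an elementary treatment, which needs neither conjugacy nor polynomial factorization.

\begin{theorem}\label{thm:large}
Let $\F$ have characteristic $0$ or $p>n$, and let $\cB\leq\M(n,\F)$ be a matrix Lie algebra. With $\poly(n)$ field operations, one can deterministically find an invertible matrix in $\cB$ or conclude that $\cB$ is singular.
\end{theorem}

\paragraph{The strategy for $p\leq n$.}
We reduce to an irreducible algebra $L$, choose a minimal ideal $I$, and pass to modules for $L/I$. Each sufficiently general $h\in I$ gives such modules, namely the composition factors of its generalized kernel. Two problems arise.

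First, we must find a sufficiently general $h$. We show that the symmetry group of $L$ accounts for all but $O((\log_p n)^2)$ of the directions in $I$. A local search that changes this many coordinates at a time then produces a quasi-polynomial list containing a suitable $h$. Searches of this shape were used by Bl\"aser, Jindal and Pandey \cite{BJP18} to approximate the rank of a general matrix space. Here the symmetries make the search exact.

Second, we cannot tell which member of the list is suitable, and recursing on all of them would multiply the cost at each level. However, a Lie algebra in characteristic $p$ has only finitely many singular irreducible modules. It follows that only the composition factors \emph{common to the whole list} matter, so the whole algorithm has at most $n$ rounds.

\paragraph{Shrunk subspaces.}
The other half of the picture in \cite{IMQ22} holds over every field. So the spaces in Theorem~\ref{thm:main} are again beyond the reach of the shrunk subspace algorithms.

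\begin{theorem}\label{thm:shrunk}
Over any field, a matrix Lie algebra has a shrunk subspace if and only if one of its composition factors is the one-dimensional zero module.
\end{theorem}

\subsection{Open questions}
Can Theorem~\ref{thm:main} be improved to polynomial time for fixed $p$? Can characteristics $2$ and $3$ be handled, although their simple Lie algebras are not classified?

\paragraph{The structure of the paper.}
Sections~\ref{sec:shrunk} and~\ref{sec:large} prove Theorems~\ref{thm:shrunk} and~\ref{thm:large}. Section~\ref{sec:small} proves Theorem~\ref{thm:main}, using a bound on symmetries that is established in Section~\ref{sec:sym}. Appendix~\ref{app:basic} collects standard facts. Appendix~\ref{app:simple} contains our only use of the classification.

\section{Shrunk subspaces of matrix Lie algebras over any field}\label{sec:shrunk}

The proof in \cite{IMQ22} shows that a canonical shrunk subspace is invariant by exponentiating. We use an infinitesimal version of that argument, modelled on the usual proof that Harder--Narasimhan filtrations are rigid.

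\begin{proof}[Proof of Theorem~\ref{thm:shrunk}]
If $U/U'$ is a one-dimensional zero composition factor, then $\cB(U)\leq U'$, so $U$ is shrunk.

Conversely, put $\sd(U)=\dim U-\dim\cB(U)$, and suppose that its maximum value $c$ is positive. Choose $U$ of least dimension with $\sd(U)=c$. Let $W=\cB(U)$, fix $B\in\cB$, and set
\[
U'=\{u\in U:Bu\in U\},\qquad U''=U+BU.
\]
Define $W'$ and $W''$ from $W$ in the same way. Then $\dim U'+\dim U''=2\dim U$, and likewise for $W$. The identity $BCu=CBu+[B,C]u$, for $C\in\cB$, gives $\cB(U')\leq W'$ and $\cB(U'')\leq W''$. Hence $\sd(U')+\sd(U'')\geq2c$. This forces $\sd(U')=c$, so $U'=U$.

Thus $U$ is invariant, and $\cB$ acts as zero on the non-zero module $U/\cB(U)$.
\end{proof}

\section{SDIT in large characteristic}\label{sec:large}

All Lie algebras and modules below are finite-dimensional. A module is \emph{singular} if the corresponding matrix space is. A module is singular if and only if one of its composition factors is, since determinants multiply. A Lie algebra is \emph{nil} on a module if each of its elements acts nilpotently.

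\subsection{Fitting decompositions}

Let $U$ be a module for a Lie algebra $\fkg$, and let $h\in\fkg$. We write $U=U_0(h)\oplus U_1(h)$ for the Fitting decomposition: $h$ is nilpotent on $U_0(h)$ and invertible on $U_1(h)$. The adjoint module gives a subalgebra $\fkg_0(h)$. It contains $h$ and preserves both $U_0(h)$ and $U_1(h)$.

The next lemma is the Engel-type search of \cite{GIR96}, stated for an arbitrary module.

\begin{lemma}\label{lem:improve}
Let $|\F|>\dim U$ and $h\in\fkg$. With polynomially many field operations, one can either verify that $\fkg_0(h)$ is nil on $U_0(h)$, or find $h'\in\fkg$ with $\dim U_0(h')<\dim U_0(h)$.
\end{lemma}

\begin{proof}
Let $H$ be the image of $\fkg_0(h)$ in $\gl(U_0(h))$. We grow a nil subalgebra $N\leq H$, starting from $0$. If $N\neq H$, Engel's theorem applied to $H/N$ gives $y\in H\setminus N$ with $[y,N]\leq N$. Such a $y$ is found by linear algebra. If $y$ is nilpotent, then $N+\F y$ is again a nil subalgebra, because $y$ preserves the chain $N^kU_0(h)$. We therefore reach $N=H$, or find $y\in\fkg_0(h)$ that is not nilpotent on $U_0(h)$.

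In the second case consider $h+ay$. Its determinant on $U_1(h)$ is a non-zero polynomial in $a$ of degree at most $\dim U_1(h)$. Some non-leading coefficient of its characteristic polynomial on $U_0(h)$ is a non-zero polynomial in $a$ of degree at most $\dim U_0(h)$. Among any $\dim U+1$ values of $a$, one makes both non-zero, and it gives $h'$.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:local}
Let $L\leq\gl(V)$ with $\dim V=n$, in characteristic $0$ or $p>n$. Suppose that $h\in L$, that $V_0(h)\neq0$, and that $L_0(h)$ is nil on $V_0(h)$. Then $L$ is singular.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Write $y\in L$ as $y_0+y_1$ with $y_i\in L_i(h)$. Suppose that $f=\det|_L$ is non-zero, and let $f_k$ be its non-zero homogeneous part of least degree $k$ in $y_1$. Since $f$ vanishes on $L_0(h)$, we have $1\leq k\leq n$.

For $z\in L_1(h)$, the derivative of $f$ at $y$ in the direction $[z,y]$ is $\operatorname{tr}(\operatorname{adj}(y)[z,y])=0$. Take the part of degree $k-1$ in $y_1$ of this identity. As $[z,y_0]\in L_1(h)$, it says that the derivative of $f_k$ in the direction $[z,y_0]$ is zero. For general $y_0$ the map $\ad y_0$ is invertible on $L_1(h)$, since this holds at $y_0=h$. So all partial derivatives of $f_k$ in $y_1$ vanish. Euler's identity gives $kf_k=0$, a contradiction.
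\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Start with $h=0$ and apply Lemma~\ref{lem:improve} to $V=\F^n$ repeatedly. After at most $n$ improvements, either $h$ is invertible or Lemma~\ref{lem:local} applies.
\end{proof}

Example~\ref{ex:fail}, with $h=t$, shows that Lemma~\ref{lem:local} fails for $p=n$.

\section{SDIT in small characteristic}\label{sec:small}

In this section $\F$ is a finite field of characteristic $p$, and $\K$ is its algebraic closure. A subscript $\K$ denotes extension of scalars.

\paragraph{Computation model.}
Finite fields are given by irreducible polynomials over $\F_p$. We use two results. By R\'onyai \cite{Ron90}, a composition series of $\F^n$ under a given list of matrices can be computed deterministically in time polynomial in the input size and $p$. By Shoup \cite{Sho90}, an extension of degree $k$ can be constructed deterministically in time $\poly(k,p,\log|\F|)$. We invoke these only when $p\leq n$.

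\subsection{Powers and singular modules}

For a Lie algebra $L=\langle B_1,\dots,B_m\rangle\leq\gl(V)$, put
\[
L^{[p]}=L+\langle B_1^p,\dots,B_m^p\rangle .
\]
By Jacobson's formula, and because the field is perfect, $L^{[p]}=\{l+y^p:l,y\in L\}$. The construction commutes with extension of scalars. We call $L$ \emph{admissible} if $L\neq0$, the module $V$ is absolutely irreducible, and the identity matrix $1$ is not in $L^{[p]}$.

\begin{lemma}\label{lem:power}
If $1\in L^{[p]}$, then $L$ is non-singular. If $L$ is admissible, then $L_\K$ has no non-zero abelian ideal.
\end{lemma}

\begin{proof}
If $1=l+y^p$, then $\det(l+ay)=\prod_\mu(1-\mu^p+a\mu)$, where $\mu$ runs over the eigenvalues of $y$. Each factor is a non-zero polynomial in $a$.

Now let $L$ be admissible, and let $A$ be an abelian ideal of $L_\K$. For $y\in A$ we have $(\ad y)^2=0$. So $y^p$ is a scalar by Schur's lemma, and this scalar is zero by admissibility. By Engel's theorem the common kernel of $A$ is non-zero. It is a submodule, so $A=0$.
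\end{proof}

The following lemma uses the classical finite-dimensional quotients of the enveloping algebra in characteristic $p$; see \cite[Chapter VI]{Jac62}. A \emph{$p$-polynomial} is a linear combination of $T,T^p,T^{p^2},\dots$.

\begin{lemma}\label{lem:finite}
Let $z_1,\dots,z_k$ be a basis of a Lie algebra $Q$ over $\K$. Choose non-zero $p$-polynomials $\varphi_i$ with $\varphi_i(\ad z_i)=0$.
\begin{enumerate}
\item Each $\varphi_i(z_i)$ acts as a scalar on every irreducible module. Up to isomorphism, only finitely many irreducible modules give any prescribed tuple of scalars.
\item Up to isomorphism, $Q$ has only finitely many singular irreducible modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\varphi_i$ exist because the maps $(\ad z_i)^{p^j}$, $j\geq0$, are linearly dependent. Since $\ad(z^p)=(\ad z)^p$, the element $\varphi_i(z_i)$ is central in the enveloping algebra, and so acts as a scalar $c_i$. The quotient of the enveloping algebra by the relations $\varphi_i(z_i)=c_i$ is spanned by ordered monomials with bounded exponents. It is finite-dimensional, which proves (1).

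On a singular module each $z_i$ has a kernel vector. As $\varphi_i$ has no constant term, all $c_i$ are zero. So (2) follows from (1).
\end{proof}

\subsection{Local search in an ideal}

Let $I$ be an ideal of $L\leq\gl(V)$. Consider the automorphisms of $L_\K$ that preserve $I_\K$ and are given by conjugation with an element of $\GL(V_\K)$. They form a closed subgroup of $\Aut(L_\K)$, and we let $\cG$ be its identity component. Algebraic groups are always taken to be reduced. The \emph{defect} of $I$ is the codimension in $I_\K$ of the subspace
\[
\{y\in I_\K:\ad y\in\Lie(\cG)\}.
\]
In characteristic zero the analogous number is $0$, by exponentiation. In characteristic $p$ it can be positive, but we prove the following bound in Section~\ref{sec:sym}.

\begin{proposition}\label{prop:defect}
There is an absolute constant $C$ with the following property. If $p\geq5$, $L\leq\gl(V)$ is admissible, and $n=\dim V$, then every minimal ideal of $L$ has defect at most $C(\log_p n)^2$.
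\end{proposition}

Put $\tV=V\oplus L$ and $d=\dim\tV\leq n^2+n$. For $h\in I_\K$ let $\nu(h)=\dim\tV_0(h)$, and call $h$ \emph{regular} if it minimizes $\nu$ on $I_\K$. The regular elements form a dense open set. For regular $h$, the algebra $I_0(h)$ is nil on $\tV_0(h)$ by Lemma~\ref{lem:improve}. For every $h\in I$ we have $L_1(h)\leq I$, and therefore
\begin{equation}\label{eq:frattini}
L=I+L_0(h),\qquad L_0(h)/I_0(h)\cong L/I.
\end{equation}

\begin{proposition}\label{prop:hit}
Let $r$ be a given integer that is at least the defect of $I$, and let $|\F|\geq(d+1)^2$. In deterministic time $d^{O(r+1)}\poly(\log|\F|)$ one can compute a non-empty set $\cH\subseteq I$ such that:
\begin{enumerate}
\item every element of $\cH$ is regular;
\item if $L$ is non-singular on $V$, then so is $L_0(h)$ for some $h\in\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a basis $e_1,\dots,e_t$ of $I$, and a set $\Sigma\subseteq\F$ of size $(d+1)^2$ containing $0$. Let
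\[
\Gamma(h)=\Big\{h+\sum_{j\in J}a_je_j:\ |J|\leq r+1,\ a_j\in\Sigma\Big\}.
\]
Start from $h=0$. If some element of $\Gamma(h)$ has smaller $\nu$, move to it. Otherwise let $\cH=\{h'\in\Gamma(h):\nu(h')=\nu(h)\}$, and apply Lemma~\ref{lem:improve} to each $h'\in\cH$, with $\fkg=I$ and $U=\tV$. If this produces an element with smaller $\nu$, move to it. If not, output $\cH$. There are at most $d$ moves, which gives the time bound.

For the analysis we work over $\K$ and drop the subscript. Let $h$ be the final element, and put $\nu=\nu(h)$ and $s=\dim L_1(h)$.

\smallskip\noindent\emph{Step 1: from the grid to affine spaces.}
For $|J|\leq r+1$, let $E_J=h+\langle e_j:j\in J\rangle$. A polynomial on $E_J$ of degree less than $|\Sigma|$ that vanishes on $E_J\cap\Gamma(h)$ is zero. Hence the characteristic polynomial on $\tV$ of every $h'\in E_J$ has the form $T^\nu\gamma_{h'}(T)$. Put
\[
\Pi(h')=\gamma_{h'}(h'),\qquad E_J^\circ=\{h'\in E_J:\gamma_{h'}(0)\neq0\}.
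\]
The entries of the operator $\Pi(h')$ on $\tV$ have degree at most $d$ in $h'$. For $h'\in E_J^\circ$, it maps $V$, $L$ and $I$ onto $V_0(h')$, $L_0(h')$ and $I_0(h')$. Its ranks on $V$ and on $L$ are lower semicontinuous and have constant sum, so both are constant. Thus $\kappa(h')=L_0(h')$ defines a morphism from $E_J^\circ$ to the Grassmannian of subspaces of codimension $s$ in $L$.

For $z_1,\dots,z_d\in I$ and $z\in L$, consider
\[
\gamma_{h'}(0)\,(\Pi(h')z_1)\cdots(\Pi(h')z_d)\,\Pi(h')
\qquad\text{and}\qquad
\gamma_{h'}(0)\det\nolimits_V(\Pi(h')z),
\]
where the first is a product of operators on $\tV$. Both have degree at most $d^2+2d$ in $h'$. The first vanishes on the grid, by the stopping rule and Engel's theorem. We obtain two facts.
\begin{itemize}
\item[(a)] For every $h'\in E_J^\circ$, the algebra $I_0(h')$ is nil on $\tV_0(h')$.
\item[(b)] If $L_0(h')$ is non-singular for some $h'\in E_J^\circ$, then it is so for some $h'\in\cH$.
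\end{itemize}

Let $Y_J$ be the closure of $\cG\cdot\kappa(E_J^\circ)$, an irreducible variety. By Chevalley's theorem, it has a dense open subset $Y_J^\circ$ consisting of subspaces $L_0(h'')$ with $h''\in\cG\cdot E_J^\circ$. The group $\cG$ acts by conjugation on $\tV$ and preserves $I$. So $\nu(h'')=\nu$, and (a) holds for $h''$.

\smallskip\noindent\emph{Step 2: $\dim Y_J\leq s$.}
By \eqref{eq:frattini}, the set $Z=\{(P,z):P\in Y_J^\circ,\ z\in P\cap I\}$ is a vector bundle over $Y_J^\circ$ of rank $\dim I-s$. For $(P,z)\in Z$, fact (a) gives $P\leq L_0(z)$. Equality holds on the open subset where $\dim L_0(z)\leq\dim L-s$. This subset is non-empty, since it contains the points $(L_0(h''),h'')$. The projection to $I$ is injective on it, so $\dim Y_J+\dim I-s\leq\dim I$.

\smallskip\noindent\emph{Step 3: choosing $J$.}
Let $P=L_0(h)$. The differential of the orbit map $g\mapsto gP$ sends $D\in\Lie(\cG)$ to the induced map $P\to L/P$. For $D=\ad y$, its value at $h$ is $[y,h]+P$. The map $y\mapsto[y,h]+P$ from $I$ to $L/P$ is onto, so it has rank at least $s-r$ on a subspace of codimension at most $r$. Hence $\dim Y_\emptyset\geq s-r$.

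Starting from $\emptyset$, add an index to $J$ whenever this enlarges $Y_J$. Each addition raises the dimension. By Step 2 there cannot be $r+1$ additions. So we reach a set $J$ with $|J|\leq r$ and $Y_{J\cup\{j\}}=Y_J$ for every $j$.

\smallskip\noindent\emph{Step 4: dominance.}
The smooth locus of $Y_J$ is open, dense and $\cG$-stable. So it contains $P'=\kappa(h')$ for some $h'\in E_J^\circ$. Over the smooth points $P$ of $Y_J$ with $P+I=L$, form the vector bundles $Z_I\subseteq Z_L$ with fibres $P\cap I$ and $P$. They are smooth and irreducible. For each $j$, the curve
\[
\varepsilon\mapsto\big(\kappa(h'+\varepsilon e_j),\ h'+\varepsilon e_j\big)
\]
is defined near $\varepsilon=0$, and lies in $Z_I$ by the choice of $J$. So the differential of the projection $Z_I\to I$ at $(P',h')$ is onto. The differential of $Z_L\to L$ at that point has image containing $I+P'=L$. Both projections are therefore dominant, and they remain so after restriction to the points over $Y_J^\circ$.

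It follows that a general $z\in I$ lies in $I_0(h'')$ for some $h''\in\cG\cdot E_J^\circ$. By (a), $\nu(z)\geq\nu$. So $\nu$ is the minimum, which proves (1).

If $L$ is non-singular, a general element of $L$ is invertible and lies in $gL_0(h_1)$ for some $g\in\cG$ and $h_1\in E_J^\circ$. Then $L_0(h_1)$ is non-singular, and (b) proves (2).
\end{proof}

\subsection{Common composition factors}

For regular $h$, the ideal $I_0(h)$ of $L_0(h)$ is nil on $V_0(h)$, and so annihilates its composition factors. By \eqref{eq:frattini}, these factors are modules for $Q=L/I$. We can thus compare them for different $h$.

\begin{proposition}\label{prop:common}
Let $\cH$ be as in Proposition~\ref{prop:hit}. Then $L$ is singular on $V$ if and only if some singular irreducible $Q$-module is a composition factor of $V_0(h)$ for every $h\in\cH$.
\end{proposition}

\begin{proof}
If such a module exists, then $L_0(h)$ is singular on $V$ for every $h\in\cH$. So $L$ is singular by Proposition~\ref{prop:hit}(2).

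For the converse, we first work over $\K$. Let $R$ be the irreducible variety of regular elements of $I$. For an irreducible $Q$-module $U$, put
\[
R_U=\{h\in R:U\text{ is a composition factor of }V_0(h)\}.
\]
We claim that $R_U$ is closed. Define $\gamma_h$ and $\Pi(h)$ on $R$ as in Step 1 above. The spaces $V_0(h)$ form a vector bundle over $R$. Choose $z_1,\dots,z_k\in L$ whose images form a basis of $Q$. Since $h$ acts as zero on $Q$, the elements
\[
z_i(h)=\gamma_h(0)^{-1}\Pi(h)z_i\in L_0(h)
\]
have the same images in $Q$, and they are morphisms in $h$.

Let $h_0\in R\setminus R_U$. By the Chinese remainder theorem in the enveloping algebra, some non-commutative polynomial $a$ in the basis of $Q$ acts as $0$ on $U$, and as $1$ on each composition factor of $V_0(h_0)$. The determinant of $a(z_1(h),\dots,z_k(h))$ on $V_0(h)$ is a regular function on $R$. It vanishes on $R_U$ and equals $1$ at $h_0$. This proves the claim.

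Suppose that $L$ is singular, and let $h\in R$. Then $L_0(h)$ is singular on $V$. It is non-singular on $V_1(h)$, because it contains $h$. So $V_0(h)$ has a singular composition factor. By Lemma~\ref{lem:finite}(2), $R$ is covered by finitely many closed sets $R_U$ with $U$ singular. Since $R$ is irreducible, $R=R_U$ for one such $U$.

Finally, up to isomorphism just one irreducible $Q$-module over $\F$ has $U$ as a constituent after extension of scalars. That module is singular, and it occurs in $V_0(h)$ for every $h\in\cH$.
\end{proof}

\subsection{The algorithm}

Let $V$ be an irreducible $L$-module over $\F$. Its endomorphism ring $\F'$ is a finite field, computable by linear algebra. As an $\F'$-space, $V$ is absolutely irreducible under the $\F'$-span of $L$. The determinant over $\F$ is the product of the Galois conjugates of the determinant over $\F'$, so this change preserves singularity. We call it \emph{splitting} the module.

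\begin{description}
\item[Input:] A matrix Lie algebra $\cB\leq\M(n,\F_q)$ with $p\geq5$.
\item[Output:] ``Singular'' or ``Non-singular''.
\item[Algorithm:]\leavevmode
\begin{enumerate}
\item If $p>n$, use Theorem~\ref{thm:large}. Otherwise pass to the smallest extension $\F$ of $\F_q$ with at least $(n^2+n+1)^2$ elements, and set $r=\lceil C(\log_p n)^2\rceil$.
\item Let $\cU$ be the list of composition factors of $\F^n$ under $\cB$.
\item While $\cU$ is non-empty, remove a module $V$ from it and split it. Let $L\leq\gl(V)$ be the resulting matrix Lie algebra.
\begin{enumerate}
\item If $L=0$, return ``Singular''.
\item If $1\in L^{[p]}$, go on to the next module.
\item Otherwise compute a minimal ideal $I$ of $L$, and the set $\cH$ of Proposition~\ref{prop:hit}. Add to $\cU$ one copy of each irreducible $L/I$-module that occurs in $V_0(h)$ for all $h\in\cH$.
\end{enumerate}
\item Return ``Non-singular''.
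\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\leq n$. In Step 3(c) the algebra $L$ is admissible, so $r$ bounds the defect of $I$ by Proposition~\ref{prop:defect}. By Lemma~\ref{lem:power} and Proposition~\ref{prop:common}, the loop maintains the following invariant: $\cB$ is singular if and only if some member of $\cU$ is singular. This proves correctness.

In Step 3(c) we have $V_0(h)\neq V$ for $h\in\cH$. Otherwise $h$ is nilpotent, so $I=I_0(h)$ is nil on $V$. Its common kernel is then a non-zero submodule, forcing $I=0$.

Hence the sum of the $\F$-dimensions of the members of $\cU$ decreases in every round. There are at most $n$ rounds, and every field that occurs has degree at most $n$ over $\F$. Composition factors and minimal ideals are computed by \cite{Ron90}. Two irreducible modules are isomorphic exactly when the linear system for a homomorphism between them has a non-zero solution. Each round thus takes time $n^{O(r+1)}\poly(\log q)$.

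To find an invertible matrix, we use two observations, valid over fields with more than $n$ elements.
\begin{itemize}
\item An invertible linear combination over an extension field can be moved to the base field. Replace its coefficients one at a time, trying $n+1$ values for each.
\item If $x$ is invertible on some composition factors and $x'$ on others, then $x+ax'$ is invertible on all of these for one of any $n+1$ values of $a$.
\end{itemize}
So it suffices to treat an absolutely irreducible non-singular $L$. If $1=l+y^p$, use $l+ay$ as in Lemma~\ref{lem:power}. Otherwise, run the decision algorithm for each $h\in\cH$ to find one for which $L_0(h)$ is non-singular on $V_0(h)$. Recursively find $z\in L_0(h)$ that is invertible on $V_0(h)$, and combine it with $h$. As before, at most $n$ irreducible modules are visited, so the bound is unchanged apart from its constant.
\end{proof}

\begin{remark}\label{rem:small}
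The hypothesis $p\geq5$ enters only through Proposition~\ref{prop:defect}. In any characteristic, the algorithm is correct whenever $r$ bounds the defects it meets. For solvable $\cB$, Lemma~\ref{lem:power} shows that Step 3(c) is never reached. So SDIT for solvable matrix Lie algebras is in deterministic polynomial time over every finite field, including those of characteristic $2$ and $3$.
\end{remark}

\section{Symmetries of minimal ideals}\label{sec:sym}

This section proves Proposition~\ref{prop:defect}. We extend scalars to $\K$ and drop the subscript. Since $\F$ is perfect, the minimal ideal $I$ becomes a direct sum $A_1\oplus\dots\oplus A_e$ of minimal ideals of $L$. By Lemma~\ref{lem:power}, none of them is abelian. We use Block's description of such ideals.

\begin{theorem}[{\cite{Blo69}; see \cite[Section 3.3]{Str04}}]\label{thm:block}
A non-abelian minimal ideal $A$ of a Lie algebra over $\K$ is isomorphic to $S\otimes\cO$. Here $S$ is simple and $\cO=\K[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ for some $m\geq0$. Moreover,
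\[
\Der(A)=(\Der(S)\otimes\cO)\oplus(1\otimes\Der(\cO)).
\]
\end{theorem}

Write $\fkm$ for the maximal ideal of $\cO$, so that $f^p=0$ for $f\in\fkm$. For a Lie algebra $A$ with zero centre, put
\[
A^\flat=\{y\in A:(\ad y)^p\in\ad A\}.
\]
By Jacobson's formula, this is the kernel of a $p$-semilinear map $A\to\Der(A)/\ad A$. It is therefore an $\Aut(A)$-stable subspace of codimension at most $\dim\Der(A)-\dim A$.

\subsection{Lifting automorphisms}

\begin{lemma}\label{lem:lift}
Let $A$ be one of the $A_j$. Let $G\leq\Aut(A)$ be a closed connected subgroup such that
\begin{equation}\label{eq:small}
gDg^{-1}-D\in\ad(A^\flat)\qquad\text{for all }g\in G,\ D\in\Der(A).
\end{equation}
If $y\in A$ and $\ad_Ay\in\Lie(G)$, then $\ad_Ly\in\Lie(\cG)$.
\end{lemma}

\begin{proof}
The map $z\mapsto(\ad_Az,z+A)$ embeds $L$ in $\Der(A)\times L/A$, and its image contains $\ad A\times0$. By \eqref{eq:small}, the action of $G$ on the first factor preserves this image. So $G$ acts on $L$ by automorphisms, with $gz-z\in A^\flat$. This action preserves $I$, and its differential takes $\ad_Ay$ to $\ad_Ly$. It remains to show that each $g\in G$ acts by conjugation with a matrix.

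We first show that $a^p\in A$ for $a\in A^\flat$, where the power is taken in $\gl(V)$. Choose $b\in A$ with $\ad_Ab=(\ad_Aa)^p$. Then $\ad(a^p-b)$ is a derivation of $L$ that kills $A$ and maps $L$ into $A$. Its image lies in the centre of $A$, so it is zero. Thus $a^p-b$ is a scalar, and it is zero by admissibility.

Next, for $z\in L$ and $g\in G$, we claim that
\[
a_k:=(gz)^{p^k}-z^{p^k}\in A^\flat\qquad(k\geq0).
\]
This holds for $k=0$. Suppose it holds for $k$. The matrix $z^{p^k}$ normalizes $A$. By Jacobson's formula, $a_{k+1}$ is $a_k^p$ plus commutators that lie in $A$. So $a_{k+1}\in A$. With $D=(\ad_Az)^{p^{k+1}}$ we have $\ad_Aa_{k+1}=gDg^{-1}-D$, and \eqref{eq:small} gives $a_{k+1}\in A^\flat$.

Let $\varphi$ be a $p$-polynomial with $\varphi(\ad z)=0$. Then also $\varphi(\ad gz)=0$, so $\varphi(z)$ and $\varphi(gz)$ are scalars. Their difference lies in $A$ by the claim, and so it is zero.

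By Lemma~\ref{lem:finite}(1), the twists of the module $V$ by elements of $G$ fall into finitely many isomorphism classes. The stabilizer of the class of $V$ therefore has finite index in $G$. It is closed, since it consists of the elements induced by the normalizer of $L$ in $\GL(V)$. As $G$ is connected, the stabilizer is $G$. Hence $G$ maps into $\cG$.
\end{proof}

\subsection{Counting directions}

For a simple Lie algebra $S$, define
\[
\out(S)=\dim\Der(S)-\dim S,\qquad \gap(S)=\dim\Der(S)-\dim\Aut(S).
\]

\begin{lemma}\label{lem:count}
Let $A=S\otimes\cO$ be one of the $A_j$, with $\cO$ in $m$ variables. The subspace $\{y\in A:\ad_Ly\in\Lie(\cG)\}$ has codimension at most
\[
\gap(S)+4\out(S)^2+m\out(S)
\]
in $A$.
\end{lemma}

\begin{proof}
Note that $A^\flat\supseteq S^\flat\otimes\cO+S\otimes\fkm$. We apply Lemma~\ref{lem:lift} to two kinds of groups.

First, $\Aut(S)$ acts on $\Der(S)/\ad(S^\flat)$, a space of dimension at most $2\out(S)$. Let $G_1$ be the identity component of the kernel of this action. Then $\Lie(G_1)$ has codimension at most $\gap(S)+4\out(S)^2$ in $\Der(S)$. The same bound holds for the codimension in $S$ of $S_1=\{y:\ad y\in\Lie(G_1)\}$. By Theorem~\ref{thm:block}, the group $G_1\otimes1$ satisfies \eqref{eq:small}.

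Second, for $y\in S$ and $f\in\fkm$, put
\[
\theta_\varepsilon=\sum_{k=0}^{p-1}\frac{\varepsilon^k}{k!}\,(\ad y)^k\otimes f^k .
\]
Because $f^p=0$, this is a one-parameter group of automorphisms of $A$, with tangent vector $\ad(y\otimes f)$. For $D\in\Der(S)\otimes\cO$, the difference $\theta_\varepsilon D\theta_\varepsilon^{-1}-D$ lies in $\ad(S\otimes\fkm)$. For $\partial\in\Der(\cO)$, differentiating the sum and using $(p-1)!=-1$ gives
\[
\theta_\varepsilon(1\otimes\partial)\theta_\varepsilon^{-1}-1\otimes\partial
=-\varepsilon\,\ad y\otimes\partial f-\varepsilon^p(\ad y)^p\otimes f^{p-1}\partial f .
\]
If $y\in S^\flat$, both terms lie in $\ad(A^\flat)$. If instead $y$ is arbitrary and $f=f_1f_2$ with $f_1,f_2\in\fkm$, then $\partial f\in\fkm$ and $f^{p-1}\partial f=0$. In both cases \eqref{eq:small} holds.

So the subspace in the statement contains $S_1\otimes1+S^\flat\otimes\fkm+S\otimes\fkm^2$. The bound follows from $\dim\fkm/\fkm^2=m$ and $\dim S/S^\flat\leq\out(S)$.
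\end{proof}

The next lemma is derived from the classification in Appendix~\ref{app:simple}.

\begin{lemma}\label{lem:simple}
Let $S$ be a simple Lie algebra over $\K$, with $p\geq5$, and let $\lambda=\log_p\dim S$. Then $\out(S)=O(\lambda)$ and $\gap(S)=O(\lambda^2)$, with absolute constants.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
Write $A_j=S_j\otimes\cO_j$, with $\cO_j$ in $m_j$ variables, and put $\lambda_j=\log_p\dim S_j$. Since $\dim A_j\leq n^2$, we have $m_j\leq2\log_p n$.

Let $W$ be an irreducible $I$-submodule of $V$. The $A_j$ commute with one another, so $W\cong W_1\otimes\dots\otimes W_e$, where $W_j$ is an irreducible $A_j$-module. No $A_j$ kills $W_j$, for otherwise its common kernel would be a non-zero $L$-submodule of $V$.

Every proper ideal of $A_j$ lies in $S_j\otimes\fkm_j$. Indeed, the quotient by an ideal not lying there is both nilpotent and perfect. So the image of $A_j$ in $\gl(W_j)$ maps onto $S_j$, and $(\dim W_j)^2\geq\dim S_j$. It follows that $\sum_j\lambda_j\leq2\log_p n$.

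By Lemmas~\ref{lem:count} and~\ref{lem:simple}, the defect of $I$ is at most
\[
\sum_jO(\lambda_j^2+m_j\lambda_j)=O\big((\log_p n)^2\big).\qedhere
\]
\end{proof}

\appendix

\section{Basic facts on Lie algebras and varieties}\label{app:basic}

The following facts on Lie algebras are in \cite{Jac62}.
\begin{itemize}
\item \emph{Engel's theorem.} A Lie algebra of nilpotent operators on a non-zero space of dimension $d$ has a common kernel vector, and every product of $d$ of its elements is zero.
\item \emph{Jacobson's formula.} In an associative algebra of characteristic $p$, we have $\ad(x^p)=(\ad x)^p$. Moreover, $(x+y)^p-x^p-y^p$ is a linear combination of iterated commutators, each involving both $x$ and $y$.
\end{itemize}
The following facts on varieties over $\K$ are in \cite{Spr98}.
\begin{itemize}
\item \emph{Chevalley's theorem.} The image of a morphism contains a dense open subset of its closure. The image of a homomorphism of algebraic groups is closed.
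\item A morphism between smooth irreducible varieties is dominant if its differential is onto at some point.
\item Algebraic groups and their orbits are smooth. In particular, $\dim\Lie(G)=\dim G$, and the dimension of an orbit is at least the rank of the differential of the orbit map.
\end{itemize}

\section{Automorphisms of simple modular Lie algebras}\label{app:simple}

We prove Lemma~\ref{lem:simple}. It is a dimension count from known descriptions of the simple algebras and their automorphisms. By the Block--Wilson--Strade--Premet theorem \cite[Theorem 7]{PS06}, a simple Lie algebra over $\K$ with $p\geq5$ is classical, of filtered Cartan type, or a Melikian algebra with $p=5$.

\paragraph{Classical algebras.}
Here $\out(S)=0$, except for $S=\mathfrak{psl}_{kp}$, where $\Der(S)=\mathfrak{pgl}_{kp}$ and $\out(S)=1\leq\lambda$; see \cite[Section 2]{BMP22}. In all cases the adjoint Chevalley group acts faithfully on $S$ and has dimension $\dim\Der(S)$. So $\gap(S)=0$.

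\paragraph{Algebras of Cartan type.}
Fix positive integers $k_1,\dots,k_m$ with sum $N$, so that $m\leq N$. In this appendix $\cO$ denotes the divided power algebra with basis $x^{(a)}$, $0\leq a_i<p^{k_i}$. It has dimension $p^N$, and its maximal ideal $\fkm$ satisfies $\dim\fkm/\fkm^2=N$. Let $W=\bigoplus_i\cO\partial_i$, and let $\Omega^\bullet$ be the de Rham complex of $\cO$. Below, $u$ is a unit of the completed divided power algebra with $u^{-1}du\in\Omega^1$. We use three published facts.

\begin{enumerate}
\item[(F1)] (\cite[Section 3]{PS06}, \cite[Chapter 6]{Str04}.) The algebra $S$ is the last term of the derived series of one of the following:
\begin{itemize}
\item $W$ itself (type W);
\item the annihilator in $W$ of a volume form $\omega\in u\Omega^m$ (type S);
\item the annihilator in $W$ of a closed non-degenerate form $\omega\in u\Omega^2$ (type H);
\item the stabilizer in $W$ of $\cO\omega$, for a contact form $\omega\in\Omega^1$ (type K).
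\end{itemize}
It contains elements $D_i\equiv\partial_i\pmod{\fkm W}$ for all $i$. It has a filtration such that the derived series of $\gr S$ ends in the graded simple algebra $S_0$ of the same type and parameters, and $S_0$ has zero centralizer in $\gr S$.

\item[(F2)] (\cite[Theorem 7.1.2]{Str04}, tabulated in \cite[Section 3.2]{BMP22}.) Put $c=m,\ m-1,\ 1,\ 1$ in types W, S, H, K respectively. Then $p^N-2\leq\dim S_0\leq cp^N$ and $\out(S_0)\leq N+2$.

\item[(F3)] (\cite[Propositions 1.5, 1.8, 1.9, 1.17 and Corollary 1.19]{Skr19}.) The divided power automorphisms $\sigma$ with $\sigma x_i-x_i\in\fkm^2$ form a group $G'$, and these $m$ differences can be prescribed arbitrarily. The group $G'$ normalizes $W$, commutes with $d$, and preserves each complex $u\Omega^\bullet$. The $i$th cohomology of this complex has dimension $h^i\leq\binom mi$.
\end{enumerate}

A derivation of $\gr S$ preserves $S_0$, and it is determined by its restriction because $S_0$ has zero centralizer. Passing to leading terms therefore gives
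\[
\dim\Der(S)\leq\dim\Der(\gr S)\leq\dim\Der(S_0).
\]
Also $\dim S\geq\dim S_0$. Hence $\out(S)\leq N+2$ and $\dim\Der(S)\leq cp^N+N+2$.

By (F3), $\dim G'=m(p^N-N-1)$. Let $G''$ be $G'$ in type W, the stabilizer of $\omega$ in types S and H, and the stabilizer of $\cO\omega$ in type K. The corresponding $G'$-orbit is bounded as follows.
\begin{itemize}
\item In type S it lies in $u\Omega^m$, of dimension $p^N$.
\item In type H it lies in the space of closed forms in $u\Omega^2$. This space has dimension $(m-1)p^N+h^0-h^1+h^2\leq(m-1)p^N+1+m^2$.
\item In type K it lies in the variety of free rank-one direct summands of $\Omega^1\cong\cO^m$, of dimension $(m-1)p^N$.
\end{itemize}
In every type, $\dim G''\geq cp^N-m(N+1)-m^2-1$.

The group $G''$ acts on $S$, and we check that the action is faithful. Suppose that $\sigma\neq1$ commutes with all $D_j$. Let $k\geq2$ be the least degree of a term in any $\sigma x_i-x_i$. For every $f\in\cO$, all terms of $\sigma f-f$ have degree at least $k$. But for suitable $i$ and $j$, the element $D_j(\sigma x_i-x_i)=\sigma(D_jx_i)-D_jx_i$ has a non-zero term of degree $k-1$. This is a contradiction.

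Thus $\gap(S)=O(N^2)$. Finally $\dim S\geq p^N-2\geq p^{N/2}$, so $N\leq2\lambda$.

\paragraph{Melikian algebras.}
Here $p=5$, $m=2$, and $S=\cO^5$ as a vector space. We have $\out(S)=N-2$ \cite[Section 7.1]{Str04}. By the defining formulas \cite[Section 4.3]{Str04}, each coordinate of $[v,w]$ is a $\K$-linear combination of products $v_iw_j$, $(\partial_lv_i)w_j$ and $v_i(\partial_lw_j)$.

Let $y$ be a basis vector with a single non-zero coordinate $x^{(a)}$, and let $D=\ad y$. Suppose that $5^b+9\leq a_l<5^{b+1}$ for some $l\in\{1,2\}$ and some $b$. Then every derivative of $x^{(a)}$ of order at most $9$ is divisible by $x_l^{(5^b)}$, whose fifth power is zero.

Consider $D^5v$, and $[D^iv,D^jw]$ with $i,j\leq4$ and $i+j\geq5$. Every term of these expressions contains at least five such derivatives as factors, so they all vanish. Hence $\sum_{i<5}\varepsilon^iD^i/i!$ is a one-parameter group of automorphisms, and $D\in\Lie(\Aut(S))$.

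At most $5(9k_1+1)(9k_2+1)$ basis vectors fail the condition on $a$. So $\dim\Aut(S)\geq\dim S-O(N^2)$, and $\gap(S)=O(N^2)$. Since $\lambda=N+1$, this completes the proof of Lemma~\ref{lem:simple}.\qed

\begin{thebibliography}{GGOW20}

\bibitem[BJP18]{BJP18}
M.~Bl\"aser, G.~Jindal, and A.~Pandey.
A deterministic PTAS for the commutative rank of matrix spaces.
\emph{Theory of Computing} 14, 2018.

\bibitem[Blo69]{Blo69}
R.~E. Block.
Determination of the differentiably simple rings with a minimal ideal.
\emph{Ann. of Math.} 90:433--459, 1969.

\bibitem[BMP22]{BMP22}
D.~Burde, W.~Moens, and P.~P\'aez-Guill\'an.
Counterexamples to the Zassenhaus conjecture on simple modular Lie algebras.
arXiv:2209.14822.

\bibitem[CM09]{CM09}
A.~M. Cohen and S.~H. Murray.
An algorithm for Lang's theorem.
\emph{J. Algebra} 322, 2009.

\bibitem[GGOW20]{GGOW20}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson.
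Operator scaling: theory and applications.
\emph{Found. Comput. Math.} 20, 2020.

\bibitem[GIR96]{GIR96}
W.~de~Graaf, G.~Ivanyos, and L.~R\'onyai.
Computing Cartan subalgebras of Lie algebras.
\emph{Appl. Algebra Engrg. Comm. Comput.} 7, 1996.

\bibitem[IMQ22]{IMQ22}
G.~Ivanyos, T.~Mittal, and Y.~Qiao.
Symbolic determinant identity testing and non-commutative ranks of matrix Lie algebras.
\emph{ITCS} 2022. arXiv:2109.06403.

\bibitem[IQS18]{IQS18}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam.
Constructive non-commutative rank computation is in deterministic polynomial time.
\emph{Comput. Complexity} 27, 2018.

\bibitem[Jac62]{Jac62}
N.~Jacobson.
\emph{Lie Algebras}. Interscience, 1962.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Comput. Complexity} 13, 2004.

\bibitem[PS06]{PS06}
A.~Premet and H.~Strade.
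Classification of finite dimensional simple Lie algebras in prime characteristics.
\emph{Contemp. Math.} 413, 2006. arXiv:math/0601380.

\bibitem[R\'on90]{Ron90}
L.~R\'onyai.
Computing the structure of finite algebras.
\emph{J. Symbolic Comput.} 9, 1990.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math. Comp.} 54, 1990.

\bibitem[Skr19]{Skr19}
S.~M. Skryabin.
The normal shapes of the symplectic and contact forms over algebras of divided powers.
arXiv:1906.11496.

\bibitem[Spr98]{Spr98}
T.~A. Springer.
\emph{Linear Algebraic Groups}. Second edition, Birkh\"auser, 1998.

\bibitem[Str04]{Str04}
H.~Strade.
\emph{Simple Lie Algebras over Fields of Positive Characteristic. I: Structure Theory}.
De Gruyter, 2004.

\end{thebibliography}

\end{document}
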